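# A short proof of the model-checking theorem for pigeonhole classes of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Mayhew and Newman proved that counting monadic second-order model checking is fixed-parameter tractable, with respect to branch-width, on every efficiently pigeonhole class of matroids. We give a short proof that assumes only the elementary properties of the rank function. It uses no automata, parse trees or matroid intersection. We also give a short proof of their variant in which the hypothesis is imposed only on 3-connected matroids.

## 1. Introduction

Let $M$ be a matroid with ground set $E$ and rank function $r$. We assume $n=|E|\ge2$, since smaller matroids can be handled by brute force. The connectivity function
$$\lambda(U)=r(U)+r(E-U)-r(E)$$
is symmetric and submodular, vanishes on $\emptyset$, and changes by at most one when an element is added to $U$.

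Consider a tree whose leaves are the elements of $E$ and whose other vertices have degree three. Each edge *displays* the two sets of leaves on its two sides. The matroid has *branch-width* at most $k$ if there is such a tree in which every displayed set $U$ has $\lambda(U)<k$. Throughout, $k\geq 1$.

In the logic $\mathit{CMS}_0$, variables range over subsets of $E$. The atomic formulas are "$X$ is independent", "$X\subseteq Y$" and "$|X|\equiv i \pmod j$".

Call an equivalence relation $\approx$ on the subsets of $U\subseteq E$ *sound* if, whenever $X\approx X'$ and $Z\subseteq E-U$,
$$X\cup Z\text{ is independent}\iff X'\cup Z\text{ is independent}.$$

Let $\mathcal M$ be a class of matroids given by descriptions of polynomial length, from which independence can be tested in polynomial time. The class is *efficiently pigeonhole* if there is a constant $c$ with the following property. For every $w\ge1$ there are a number $\pi(w)$ and an algorithm that, for $M\in\mathcal M$ and any $U$ with $\lambda(U)\le w$, decides a sound relation $\approx_U$ with at most $\pi(w)$ classes. Each comparison "$X\approx_U X'$?" takes time $O(\pi(w)n^c)$.

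**Theorem 1** (Funk, Mayhew and Newman [6, Theorem 1.3]). *Let $\mathcal M$ be efficiently pigeonhole and let $\psi$ be a $\mathit{CMS}_0$ sentence. For $M\in\mathcal M$ of branch-width at most $k$, one can decide whether $M$ satisfies $\psi$ in time $f(k,\psi)\,n^{O(1)}$, where the exponent is independent of $k$ and $\psi$.*

### Previous work

Hliněný [8] proved the theorem for matroids represented over a fixed finite field. Král' [10] and Strozecki [16] gave model-checking algorithms for matroids presented by suitable labelled trees. Theorem 1 is applied to further classes in [7].

The only proof of Theorem 1 that I know is the original one. In the numbering of the arXiv version of [6], it has four stages.

1. It computes an approximate branch-decomposition (Proposition 6.3). This rests on results of Oum and Seymour [13] and on Cunningham's matroid intersection algorithm [4].
2. It designs a tree automaton that recognises independent sets, over an alphabet of transition tables (Proposition 2.3 and Lemma 5.2).
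3. It computes a parse tree that encodes $M$ for this automaton (Theorem 6.5).
4. It translates $\psi$ into a second automaton, using determinisation, products and projections (Lemmas 4.3 and 4.7).

Some stages have known alternatives. Korhonen and Oum [9] now compute optimal branch-decompositions in fixed-parameter time, using submodular minimisation or matroid intersection as a subroutine. For graphs, Langer, Rossmanith and Sikdar [11] replace automata by reduced game trees, but their algorithm still starts from a parse tree.

### What is new

The contribution is the proof. Stages 2–4 are replaced by a single substitution argument (Section 2). We never encode the matroid or translate the sentence. Instead we prune the brute-force evaluation of $\psi$, keeping actual subsets of $E$ at its leaves. Pruning only has to preserve a truth value in the one matroid $M$, and soundness gives this directly. We therefore need no canonical types and no rule for composing equivalence classes.

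Stage 1 is proved from scratch in two short lemmas (Section 3), so the proof of Theorem 1 depends on none of the cited results.

Several ideas are borrowed. Nested sets as records of quantifiers are classical in the composition method [15], and are used algorithmically in [3, 11]. Keeping representative subsets comes from [6]. Lemma 3 is an integer form of subgradient descent on the Lovász extension [1, 2, 12], using Edmonds' greedy vector [5]. Lemma 4 is the splitting argument of [13], with its auxiliary matroid replaced by two basis extensions.

## 2. Evaluating a sentence

A *hierarchy* is a family of sets obtained by starting with $E$ and repeatedly splitting a set into two nonempty parts, until only singletons remain. It consists of $E$ and all the parts produced. There are $n-1$ splits.

**Proposition 2.** *Suppose we are given a hierarchy and, for each member $U$, a way to decide a sound relation $\approx_U$ with at most $K$ classes. Then $\psi$ can be decided with $O(n)$ comparisons, $O(1)$ independence tests and $O(n^2)$ further operations. The implied constants depend only on $K$ and $\psi$.*

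*Proof.* Write $\psi$ in prenex form as
$$Q_qX_q\cdots Q_1X_1\ \varphi(X_1,\dots,X_q),$$
with $\varphi$ quantifier-free. Let $m\ge1$ be a common multiple of the moduli in $\varphi$.

**Nests.** A *nest on $U$* of height $0$ is a tuple $a=(a_1,\dots,a_q)$ of subsets of $U$. For $1\le h\le q$, a nest on $U$ of height $h$ is a nonempty set of nests on $U$ of height $h-1$.

Nests of equal height on disjoint sets $U$ and $V$ have a *product*, which is a nest on $U\cup V$:
$$ab=(a_1\cup b_1,\dots,a_q\cup b_q),\qquad AB=\{A'B' : A'\in A,\ B'\in B\}.$$
This product is commutative and associative.

A nest on $E$ has a *value* in $\{0,1\}$. The value of a tuple $a$ is the truth value of $\varphi(a)$ in $M$. The value of a nest of height $h\geq1$ is the maximum of the values of its members if $Q_h=\exists$, and their minimum if $Q_h=\forall$.

The *full nest* on $U$ is the following nest of height $q$:
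$$F_U=\Big\{\cdots\big\{\{(X_1,\dots,X_q):X_1\subseteq U\}:X_2\subseteq U\big\}\cdots:X_q\subseteq U\Big\}.$$
By the meaning of the quantifiers, $\operatorname{val}(F_E)$ is the truth value of $\psi$. For disjoint $U$ and $V$, the subsets of $U\cup V$ are exactly the unions of a subset of $U$ and a subset of $V$. Applying this at each height gives
$$F_UF_V=F_{U\cup V}.\tag{1}$$

**Pruning.** Let $U$ belong to the hierarchy. Call tuples $a$ and $a'$ on $U$ *similar* if, for all $i$ and $j$,
$$a_i\approx_U a_i',\qquad |a_i|\equiv|a_i'|\pmod m,\qquad a_i\subseteq a_j\iff a_i'\subseteq a_j'.$$
Similarity has at most $N=(Km)^q2^{q^2}$ classes. If $a$ and $a'$ are similar and $b$ is a tuple on $E-U$, then $ab$ and $a'b$ agree on every atomic formula of $\varphi$. Hence they have the same value.

Given a nest $A$ on $U$, sort all the tuples occurring in it into similarity classes, and choose one representative of each class. Let $\rho(a)$ be the representative of $a$, and extend $\rho$ upwards by $\rho(B)=\{\rho(B'):B'\in B\}$. We call $\rho(A)$ the *pruning* of $A$. For every nest $C$ on $E-U$ of the same height,
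$$\operatorname{val}(\rho(A)\,C)=\operatorname{val}(AC).\tag{2}$$
To see this, keep $\rho$ fixed and use induction on the height. Height $0$ was just treated. At positive height, the two sides are both maxima or both minima, over the pairs $(A',C')\in A\times C$, of the equal numbers $\operatorname{val}(\rho(A')C')$ and $\operatorname{val}(A'C')$.

**The algorithm.** For a singleton $U$, put $R_U=F_U$. If $U$ is split into $V$ and $W$, let $R_U$ be the pruning of $R_VR_W$. Output $\operatorname{val}(R_E)$.

**Correctness.** We claim that $\operatorname{val}(R_UC)=\operatorname{val}(F_UC)$ for every nest $C$ of height $q$ on $E-U$. This is trivial for singletons. Otherwise, using (2), the claim for $V$, the claim for $W$, and (1), in that order,
$$\operatorname{val}(R_UC)=\operatorname{val}(R_VR_WC)=\operatorname{val}(F_VR_WC)=\operatorname{val}(F_VF_WC)=\operatorname{val}(F_UC).$$
Taking $U=E$ and $C=F_\emptyset$ gives $\operatorname{val}(R_E)=\operatorname{val}(F_E)$.

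**Cost.** Each $R_U$ involves at most $N$ distinct tuples; for a singleton there are $2^q\le N$. Put $t_0=N$ and $t_{h+1}=2^{t_h}$. At most $t_h$ nests of height $h$ can be built from $N$ tuples. So $R_U$, stored as a tree with repeated members of each set removed, has at most $s=t_0t_1\cdots t_{q-1}$ leaves. This number depends only on $K$ and $\psi$.

Each of the $n-1$ products has at most $s^2$ leaves, and each leaf holds $qn$ bits. Forming the product, pruning it and removing repetitions therefore takes $O(1)$ comparisons and $O(n)$ further operations. Evaluating $R_E$ takes at most $qs$ independence tests. ∎

## 3. Finding a hierarchy

The first lemma holds for every matroid.

**Lemma 3.** *Given $S\subseteq D\subseteq E$ and $k$, we can find a set $Z$ with $Z\cap D=S$ and $\lambda(Z)<k$, or decide that none exists, in polynomial time with $O(n^3)$ independence tests.*

*Proof.* We maintain a vector $x\in\{0,\dots,n\}^E$, initially $n\mathbf 1_S$, and never change it on $D$. Its level sets $L_t=\{e:x(e)\ge t\}$, for $1\le t\le n$, thus all meet $D$ in $S$. Repeat the following round.

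> List $E$ as $e_1,\dots,e_n$ in non-increasing order of $x$, and compute $\lambda(P_i)$ for all prefixes $P_i=\{e_1,\dots,e_i\}$, $0\le i\le n$. Every level set is a prefix. If some $\lambda(L_t)<k$, return $L_t$. Otherwise put
> $$g(e_i)=\lambda(P_i)-\lambda(P_{i-1})\in\{-1,0,1\}.$$
> For each $e\notin D$, replace $x(e)$ by the number in $\{0,\dots,n\}$ nearest to $x(e)-g(e)$.

A round takes $2n$ independence tests: one greedy pass finds the ranks of the prefixes, and another finds the ranks of their complements.

Suppose that a set $Z$ as in the statement exists, put $z=n\mathbf 1_Z$, and consider a round that does not return. The sum of $g$ over a prefix $P_i$ telescopes to $\lambda(P_i)$. Since $x=\sum_t\mathbf 1_{L_t}$,
$$g\cdot x=\sum_{t=1}^n\lambda(L_t)\ge nk.$$
For $e_i\in Z$, submodularity gives $g(e_i)\le\lambda(P_i\cap Z)-\lambda(P_{i-1}\cap Z)$. Summing over $Z$ gives
$$g\cdot z\le n\lambda(Z)\le n(k-1).$$
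Thus $g\cdot(x-z)\ge n$. Also $\|g\|^2\le n$, so
$$\|x-g-z\|^2\le\|x-z\|^2-n.$$

In every coordinate, the new $x$ is at least as close to $z$ as $x-g$ is. Hence $\|x-z\|^2$, which starts at no more than $n^3$, falls by at least $n$ in each such round. If nothing has been returned after $n^2+1$ rounds, we may therefore report that no $Z$ exists. ∎

**Lemma 4.** *Let $M$ have branch-width at most $k$. Given $U\subseteq E$ with $|U|\ge2$ and $\lambda(U)\le3k$, we can split $U$ into two nonempty sets, each with $\lambda\le3k$, in time $8^kn^{O(1)}$ with $O(8^kn^3)$ independence tests.*

*Proof.* If $\lambda(U)<3k$, split off any one element. So assume $\lambda(U)=3k$.

Take a basis $I$ of $U$. Add a set $J\subseteq E-U$ to obtain a basis $I\cup J$ of $M$. Then add to $J$ a disjoint set $D$ to obtain a basis $J\cup D$ of $E-U$. We have $|D|=\lambda(U)=3k$. For every $W\supseteq U$,
$$r(W)\ge|I|+|J\cap W|,\qquad r(E-W)\ge|J-W|+|D-W|.$$
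Adding these and subtracting $r(E)=|I|+|J|$ gives
$$\lambda(W)\ge|D-W|.\tag{3}$$

There is a set $Z$ such that
$$\lambda(Z)<k\quad\text{and}\quad k\le|Z\cap D|\le2k.\tag{4}$$
Indeed, in a tree witnessing branch-width at most $k$, take a minimal displayed set containing at least $k$ elements of $D$. It is a singleton or the union of two smaller displayed sets, so it contains at most $2k$ elements of $D$.

We find a set satisfying (4) by applying Lemma 3 to each $S\subseteq D$ with $k\le|S|\le2k$. There are at most $8^k$ such sets $S$.

By (3) and (4), $\lambda(U\cup Z)\ge|D-Z|\ge k>\lambda(Z)$. Submodularity now gives
$$\lambda(U\cap Z)\le\lambda(U)+\lambda(Z)-\lambda(U\cup Z)<\lambda(U).$$
The set $E-Z$ also satisfies (4), so likewise $\lambda(U-Z)<\lambda(U)$. In particular, neither $U\cap Z$ nor $U-Z$ equals $U$, so both are nonempty. ∎

**Proof of Theorem 1.** Starting from $E$, apply Lemma 4 repeatedly to build a hierarchy whose members all have $\lambda\le3k$. Then apply Proposition 2 with $K=\pi(3k)$. ∎

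**Remark on uniformity.** The definition supplies a separate comparison algorithm for each $w$. So, as in [6], we obtain one algorithm for each $k$. If a single comparison algorithm takes $w$ as input, we obtain a single algorithm with input $M$ and $\psi$. It need not be told $k$: it can try $k=1,2,\dots$ until every search for a set satisfying (4) succeeds.

**Remark on the exponent.** Building the hierarchy takes $O(8^kn^4)$ independence tests, against $O(8^kn^{3.5})$ in [6]. The difference comes only from our self-contained proof of Lemma 3. With $T=D-S$, that lemma is an instance of matroid intersection for $M/S\backslash T$ and $M/T\backslash S$. Solving it with the $O(n^{2.5})$-test algorithm of [4], as [6] does, recovers their bound.

## 4. The 3-connected variant

This section is not needed for Theorem 1. The longest proof in [6] extends the parse-tree construction across 2-sums, in order to obtain the following result. With Proposition 2, it suffices to carry a sound relation across one 2-sum.

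**Theorem 5** ([6, Theorem 6.11]). *Let $\mathcal M$ be a minor-closed class with descriptions as in Section 1. Suppose that a description of $M/X\backslash Y$ can be computed in polynomial time from $X$, $Y$ and a description of $M$. If the 3-connected members of $\mathcal M$ form an efficiently pigeonhole class, then the conclusion of Theorem 1 holds for $\mathcal M$.*

We use two standard facts [14, Sections 7.1, 8.3 and 14.2]. First, taking minors does not increase branch-width. Second, a connected matroid $M$ that is not 3-connected has a partition $(A,B)$ with $|A|,|B|\ge2$ and $\lambda(A)=1$. For any such partition, $M$ is the 2-sum of connected matroids $M_1$ on $A\cup\{e\}$ and $M_2$ on $B\cup\{e\}$, where $e$ is a new element.

Explicitly, for $X\subseteq E$, let $\widehat X$ consist of $X\cap A$, together with $e$ if $X\cap B$ spans $e$ in $M_2$. Then
$$X\text{ is independent in }M\iff X\cap B\text{ is independent in }M_2\text{ and }\widehat X\text{ is independent in }M_1.\tag{5}$$
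Both summands are isomorphic to minors of $M$. If $J$ is a basis of $M/A$ and $J\cup\{b\}$ is a basis of $B$, then $(M/J)|(A\cup\{b\})$ is $M_1$, with $b$ in the role of $e$. The construction of $M_2$ is symmetric.

*Proof of Theorem 5.* Put $K=\pi(3k)$. A *test* for $U$ is an equivalence relation on the independent subsets of $U$ that satisfies the soundness condition and has at most $K$ classes. Adding the dependent subsets as one further class turns a test into a sound relation with at most $K+1$ classes.

Suppose first that $M$ is connected. We recursively construct a tree as in Section 1, with a test for every displayed set.

If $M$ is 3-connected, take the hierarchy given by Lemma 4, view it as a binary tree, and suppress its root. Every displayed set has $\lambda\le3k$, so the hypothesis supplies the tests.

Otherwise take $A,B,M_1,M_2$ as above. Construct trees for $M_1$ and $M_2$, delete the leaf $e$ from each, and join its two former neighbours. Up to exchanging the summands, each displayed set $W$ arises from a set $U$ displayed in the tree for $M_1$: either $e\notin U$ and $W=U$, or $e\in U$ and $W=(U-\{e\})\cup B$.

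For independent $X,X'\subseteq W$, the sets $\widehat X$ and $\widehat{X'}$ are independent subsets of $U$. Define
$$X\approx_WX'\iff\widehat X\approx_U\widehat{X'}.$$
This relation has at most $K$ classes.

To check soundness, let $Z\subseteq E-W$. Then $\widehat Z$ is disjoint from $U$. One of $X$ and $Z$ misses $B$, so $\widehat{X\cup Z}=\widehat X\cup\widehat Z$. By (5), $X\cup Z$ is independent exactly when $Z\cap B$ is independent in $M_2$ and $\widehat X\cup\widehat Z$ is independent in $M_1$. Neither condition changes when $X$ is replaced by an equivalent $X'$.

Now consider the cost. Lemma 3, with threshold $2$ and all choices of $|D|=4$ and $|S|=2$, finds $(A,B)$ in polynomial time or shows that there is none. Descriptions of the summands are computable in polynomial time by hypothesis. The recursion makes $O(n)$ calls, because the positive numbers $|E(M_1)|-2$ and $|E(M_2)|-2$ add up to $n-2$. A comparison under $\approx_W$ costs two independence tests per level of the recursion, followed by one comparison in a 3-connected minor.

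For general $M$, find the components using Lemma 3 with threshold $1$, $|D|=2$ and $|S|=1$. Construct the tree for each component with at least two elements, and root it by subdividing an edge. Combine the components in any order into one hierarchy. Tests within a component remain sound in $M$. For a union of components, all independent subsets can be put in one class. Proposition 2 completes the proof. ∎

## References

1. F. Bach, *Learning with submodular functions: a convex optimization perspective*, Found. Trends Mach. Learn. 6 (2013), Section 10.8; arXiv:1111.6453.
2. D. Chakrabarty, Y. T. Lee, A. Sidford and S. C. Wong, *Subquadratic submodular function minimization*, STOC 2017; arXiv:1610.09800.
3. H. Chen, *Quantified constraint satisfaction and bounded treewidth*, ECAI 2004.
4. W. H. Cunningham, *Improved bounds for matroid partition and intersection algorithms*, SIAM J. Comput. 15 (1986), 948–957.
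5. J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69–87.
6. D. Funk, D. Mayhew and M. Newman, *Tree automata and pigeonhole classes of matroids: I*, Algorithmica 84 (2022), 1795–1834; arXiv:1910.04360.
7. D. Funk, D. Mayhew and M. Newman, *Tree automata and pigeonhole classes of matroids: II*, Electron. J. Combin. 30(3) (2023), P3.6.
8. P. Hliněný, *Branch-width, parse trees, and monadic second-order logic for matroids*, J. Combin. Theory Ser. B 96 (2006), 325–351.
9. T. Korhonen and S. Oum, *Branch-width of connectivity functions is fixed-parameter tractable*, arXiv:2601.04756 (2026).
10. D. Král', *Decomposition width of matroids*, Discrete Appl. Math. 160 (2012), 913–923.
11. A. Langer, P. Rossmanith and S. Sikdar, *Linear-time algorithms for graphs of bounded rankwidth: a fresh look using game theory*, arXiv:1102.0908 (2011).
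12. L. Lovász, *Submodular functions and convexity*, in Mathematical Programming: The State of the Art, Springer, 1983, 235–257.
13. S. Oum and P. Seymour, *Approximating clique-width and branch-width*, J. Combin. Theory Ser. B 96 (2006), 514–528.
14. J. Oxley, *Matroid Theory*, 2nd edition, Oxford University Press, 2011.
15. S. Shelah, *The monadic theory of order*, Ann. of Math. 102 (1975), 379–419.
16. Y. Strozecki, *Monadic second-order model-checking on decomposable matroids*, Discrete Appl. Math. 159 (2011), 1022–1039.
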